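\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\claim}[2]{\smallskip\noindent\textit{Claim #1: #2}\par\smallskip\noindent\textit{Proof of Claim #1.}}

\begin{document}

\title[Automorphisms of the Goldman Lie algebra]{On the automorphisms of the Goldman Lie algebra of a surface of infinite genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all isomorphisms between the Goldman Lie algebras of oriented surfaces of infinite genus. Modulo the centre, each of them factors uniquely into a homeomorphism, a possible reversal of all loops, a character of the first homology of the unit tangent bundle, and the exponential of a derivation obtained by contracting the Turaev cobracket with a linear form that vanishes on brackets.
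\end{abstract}

\maketitle

\section{Introduction}

Throughout, $S$ is a connected oriented surface of infinite genus, without boundary and with any space of ends, and $K$ is a field of characteristic zero. A \emph{loop} is a free homotopy class of oriented closed curves. It is \emph{essential} if it can be homotoped neither to a point nor into a puncture. The Goldman Lie algebra $\mathcal G(S)$ \cite{Gol} is the $K$-vector space with basis the loops, with the bracket
\[[x,y]=\sum_{p\in x\cap y}\e_p(x,y)\,x_py.\]
Here $\e_p(x,y)$ is the sign of the crossing and $x_py$ is the loop product at $p$. The inessential loops span the centre $Z$, and the essential loops span a complementary ideal $\g(S)$; see \cite{CK}. We work with $\g(S)\cong\mathcal G(S)/Z$.

There are four kinds of symmetries to consider; details are given in \S\ref{s:def}.
\begin{itemize}
\item A homeomorphism $h:S\to S'$ induces the isomorphism $h_*(\gamma)=\deg(h)\,h(\gamma)$.
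\item The reversal $\iota(\gamma)=\gamma^{-1}$ is an automorphism.
\item An essential loop $\gamma$ has a class $\hat\gamma$ in the integral homology group $H_1(UT S)$ of the unit tangent bundle. A character $\chi:H_1(UT S)\to K^*$ gives the automorphism $\chi_*(\gamma)=\chi(\hat\gamma)\gamma$.
\item Call \emph{trace} a linear form $\lambda$ on $\mathcal G(S)$ that vanishes on the trivial loop and on all brackets. If $\delta$ is the Turaev cobracket, then $D_\lambda=(\lambda\otimes1)\delta$ is a locally nilpotent derivation of $\g(S)$, and $\exp D_\lambda$ is an automorphism.
\end{itemize}
We prove that there is nothing else.

\begin{theorem}\label{main}
Let $S$ and $S'$ be surfaces of infinite genus. Every isomorphism of Lie algebras $\g(S)\to\g(S')$ has the form
\[h_*\circ\iota^{\nu}\circ\chi_*\circ\exp D_\lambda\]
for a unique isotopy class of homeomorphisms $h:S\to S'$, a unique $\nu\in\{0,1\}$, a unique character $\chi$ and a unique trace $\lambda$.
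\end{theorem}

In particular, $\g(S)$ determines $S$. Writing $\mathrm{Mod}^\pm(S)$ for the extended mapping class group, we get
\[\operatorname{Aut}\g(S)=U\rtimes\big(\Hom(H_1(UT S),K^*)\rtimes(\mathrm{Mod}^{\pm}(S)\times\Z/2)\big),\]
where $\lambda\mapsto\exp D_\lambda$ is a bijection from the space of traces onto $U$. The theorem also describes $\operatorname{Aut}\mathcal G(S)$, since an automorphism of $Z\oplus\g(S)$ consists of an automorphism of $\g(S)$, a linear automorphism of $Z$, and a linear map $\g(S)\to Z$ that vanishes on brackets.

The space of traces has infinite dimension (Lemma \ref{examples}). Thus $U$ is a large group that fixes every simple loop but does not permute the loops. For example, let $\gamma$ be a figure eight whose lobes are the boundary of a one-holed torus and a nonseparating curve $\alpha$. Then some element of $U$ sends $\gamma$ to $\gamma+\alpha$. Maps that do permute the loops are rigid:

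\begin{corollary}\label{cor}
A bracket-preserving bijection from the essential loops of $S$ to those of $S'$ is induced by an orientation-preserving homeomorphism, possibly followed by $\iota$.
\end{corollary}

The closest earlier work is that of Chas \cite[\S12]{Chas}, who showed that on a compact surface a bracket-preserving bijection of the set of loops acts on the curve complex as a mapping class. Gadgil \cite{Gad} proved that a homotopy equivalence of compact surfaces that preserves the bracket is homotopic to a homeomorphism. In both results the map sends loops to loops by assumption. March\'e and Simon \cite{MS} determined the automorphisms of $\mathrm{SL}_2$-character varieties, where a commutative product is preserved. For the abstract Lie algebra, the centre was computed in \cite{Et,KK1,CK}, the second of these papers being devoted to a surface of infinite genus. We know of no previous determination of the automorphism group for a surface with non-abelian fundamental group. Our proof uses infinite genus in an essential way, and it does not settle the case of finite genus.

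Theorem \ref{main} is proved in \S\ref{s:proof}. We first recover the curve graph, in \S\ref{s:simple}, from inclusions between centralizers. This follows the strategy of Ivanov \cite{Iv}, and maximality of centralizers is used in a similar way in \cite{BDR}. The main difficulty lies in the automorphisms that fix the simple curves. Using the spare handles of $S$, we make such an automorphism act on arcs in a compact subsurface. A theorem of Morita, Sakasai and Suzuki \cite{MSS} allows us to show that this action commutes with the reconnection of arcs at their crossings. The trace $\lambda$ then appears when the two endpoints of an arc are exchanged.

\section{Definitions and Preliminaries}\label{s:def}

We fix a complete hyperbolic metric on $S$ in which every essential loop is represented by a geodesic. A \emph{curve} is an essential simple loop; we ignore its orientation when this plays no role. For a curve $\alpha$, let $C_\alpha\subset\g(S)$ be the span of the essential loops that can be made disjoint from $\alpha$.

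A compact connected subsurface $\Sigma$ of genus at least two is \emph{good} if each component of its complement has one boundary curve and is either a once-punctured disc or of infinite type. Good subsurfaces exhaust $S$. Let $E(\Sigma)$ be the span of the essential loops in $\Sigma$. In a connected subsurface of positive genus or of infinite type, an essential loop that is disjoint from all curves of the subsurface is a power of a boundary curve. Therefore
\begin{equation}\label{E}
E(\Sigma)=\bigcap\{C_\beta:\ \beta\text{ is a curve disjoint from the interior of }\Sigma\}.
\end{equation}

For an essential loop $\gamma$, we let $\hat\gamma\in H_1(UT S)$ be the class of the tangent lift of its geodesic. The product $x_py$ of two closed geodesics at a crossing lifts to an embedded zigzag line in the hyperbolic plane. Once its corners are rounded, it is therefore regularly homotopic to a closed geodesic, and $\widehat{x_py}=\hat x+\hat y$. This is the winding number grading of Bakhira and Cooper \cite{BC}. It shows that $\chi_*$ is an automorphism.

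At a double point $q$ of a generic closed curve $\gamma$, order the two branches so that they are positively oriented. Let $\gamma_q^i$ be the lobe that leaves $q$ along the $i$-th branch. Turaev \cite{Tur} showed that
\[\delta\gamma=\sum_q\big(\gamma_q^1\otimes\gamma_q^2-\gamma_q^2\otimes\gamma_q^1\big)\]
is well defined modulo the trivial loop, and that $\delta[x,y]=x\cdot\delta y-y\cdot\delta x$. For a trace $\lambda$ we set $D_\lambda=(\lambda\otimes1)\delta$, discarding inessential loops from the result.

\begin{lemma}\label{examples}
For every trace $\lambda$, the map $D_\lambda$ is a locally nilpotent derivation of $\g(S)$. It preserves every $C_\alpha$ and kills all powers of curves. The space of traces has infinite dimension.
\end{lemma}

\begin{proof}
Apply $\lambda\otimes1$ to Turaev's identity. The terms with a bracket in the first factor vanish, and the others give the Leibniz rule. A lobe has fewer double points than the closed curve it comes from, and it is disjoint from whatever that closed curve is disjoint from. The terms $\alpha^j\otimes\alpha^{n-j}$ of $\delta(\alpha^n)$ cancel in pairs.

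Let $\lambda_m$ take the value $1$ on the essential loops $\gamma$ for which $\hat\gamma$ is $m$ times the class of the fibre, and $0$ on all other loops. If some term of $[x,y]$ has this class, then all terms do. The loops $x$ and $y$ then have opposite classes in $H_1(S)$, so the sum of the coefficients is $x\cdot y=0$. Hence $\lambda_m$ is a trace. The $\lambda_m$ have disjoint supports, and the boundary of a subsurface of genus $j$ with one boundary curve shows that $\lambda_{\pm(2j-1)}\ne0$.
\end{proof}

We collect three known results.

\begin{theorem}\label{known}
{\rm (I) (\cite[Theorem 1.3]{BDR}, \cite{HMV1,HMV2})} An isomorphism between the curve graphs of two orientable surfaces of infinite type is induced by a homeomorphism, which is unique up to isotopy.

{\rm (II) (\cite[\S4.4.4]{FM})} Let $\Sigma$ be compact, of genus $g\ge2$, with $n\geq1$ boundary curves. Its mapping class group relative to the boundary is generated by twists about nonseparating curves. Modulo the boundary twists, $2g+n$ such twists suffice.

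{\rm (III) (\cite[Theorem 1.1(iii)]{MSS})} Let $H$ be the rational vector space with symplectic form $\omega$ and symplectic basis $a_1,b_1,a_2,b_2,\dots$. Let $\mathfrak a$ be the space of cyclic words of length at least two in $H$, that is, the sum of the cyclic coinvariants of $H^{\otimes m}$ for $m\geq2$, with the bracket
\[\{v_1\cdots v_m,\,w_1\cdots w_n\}=\sum_{i,j}\omega(v_i,w_j)\,v_{i+1}\cdots v_{i-1}\,w_{j+1}\cdots w_{j-1}.\]
Then $\mathfrak a=\{\mathfrak a,\mathfrak a\}$.
\end{theorem}

In (III) we have used the standard identification of $\mathfrak a$ with the stable Lie algebra of symplectic derivations of the free associative algebra.

Now fix a curve $\alpha$. For $n\ne0$ put $p_n=\frac1n\ad(\alpha^n)$. This operator inserts $\alpha^n$ at each crossing with $\alpha$ in turn, and adds the results with the signs of the crossings. Let $T_\alpha$ be the Dehn twist that inserts $\alpha$ at all positive crossings and $\alpha^{-1}$ at all negative ones. We have $\g(S)=\bigoplus V_{k,l}$, where $V_{k,l}=V_{k,l}(\alpha)$ is spanned by the loops that have $k$ positive and $l$ negative crossings with $\alpha$ in minimal position. Let $R_{k,l}$ be the ring of Laurent polynomials in $x_1,\dots,x_k,y_1,\dots,y_l$ that are symmetric in the $x_i$ and symmetric in the $y_j$.

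\begin{lemma}\label{twist}
The space $V_{k,l}$ is a torsion-free $R_{k,l}$-module, on which $p_n$ acts as $\sum x_i^n-\sum y_j^n$ and $T_\alpha$ acts as $\Delta=\prod x_i/\prod y_j$. Consequently:
\begin{enumerate}
\item[(a)] $C_\alpha$ is the centralizer of $\alpha$, and it is the fixed space of $T_\alpha$. It contains all eigenvectors of all positive powers of $T_\alpha$.
\item[(b)] $V_{1,0}$ is the common kernel of $p_1p_{-1}-1$ and $p_1^2-p_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $k+l>0$. A loop in minimal position is cut by $\alpha$ into essential arcs. It is determined by the cyclic sequence of the classes of these arcs together with one twisting number at each crossing, and these numbers can be prescribed freely. This is the conjugacy theorem for the splitting of $\pi_1S$ over the malnormal subgroup $\langle\alpha\rangle$; see \cite[\S\S2--6]{Chas}.

Number the positive and the negative crossings. Insertion of powers of $\alpha$ defines a free action of $\Z^{k+l}$ on numbered loops, so these span a free module over the ring of all Laurent polynomials. The space $V_{k,l}$ is the space of coinvariants under renumbering. In characteristic zero it is isomorphic to the space of invariants, which is a torsion-free $R_{k,l}$-module. The formulas for $p_n$ and $T_\alpha$ follow from the definitions.

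Statement (a) holds because $p_1$ and $\Delta^m-c$, for $m\geq1$ and $c\in K$, are nonzero in $R_{k,l}$ when $k+l>0$. For (b), the equation $p_1p_{-1}=1$ holds in $R_{k,l}$ only if $k+l=1$, and $p_1^2=p_2$ holds in $R_{1,0}$ but not in $R_{0,1}$.
\end{proof}

The next lemma says that the $p_n$ determine the twist. It may be compared with the formula of Kawazumi and Kuno \cite{KK2} for the logarithm of a Dehn twist, but it involves no completion.

\begin{lemma}\label{functor}
Let $V$ and $V'$ be modules over $R_{k,l}$ and $R_{k',l'}$. A $K$-linear map $\psi:V\to V'$ that commutes with $p_n$ for all $n\ge1$ commutes with $\Delta$.

In particular, a linear map $\g(S)\to\g(S)$ that commutes with the $p_n$ commutes with $T_\alpha$. A linear map $\g(S)^{\otimes2}\to\g(S)$ that intertwines each $p_n\otimes1+1\otimes p_n$ with $p_n$ intertwines $T_\alpha\otimes T_\alpha$ with $T_\alpha$.
\end{lemma}

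\begin{proof}
Let $J$ be the annihilator of $\psi$ in $R_{k,l}\otimes R_{k',l'}$, and use primes for the second factor. The ideal $J$ contains $p_n-p_n'$. Exponentiating $-\sum_{n\geq1} p_nz^n/n$ and clearing denominators gives
\[\prod(1-zx_i)\prod(1-zy_j')\equiv\prod(1-zx_i')\prod(1-zy_j)\pmod J.\]
The leading coefficients of these two polynomials in $z$ are units. If their degrees differ, then $1\in J$ and $\psi=0$. Otherwise, comparing the leading coefficients gives $\Delta-\Delta'\in J$.

For the last assertions, argue summand by summand, regarding $V_{k,l}\otimes V_{k',l'}$ as a module over $R_{k+k',l+l'}$.
\end{proof}

Finally we need some notation for arcs. Let $\Sigma$ be good, let $W$ be the closure of a complementary component of infinite genus, and let $I\subset\partial W$ be an interval. We draw $I$ horizontally, with $\Sigma$ above it and with the usual orientation of the plane, and we order the points of $I$ from left to right. Arcs in $\Sigma$ with endpoints on $I$ represent elements of the free group $\pi=\pi_1(\Sigma,I)$. We write $|u|$ for the loop defined by $u\in\pi$, regarded as $0$ in $\g(S)$ if it is inessential.

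A loop $x$ in $\Sigma$ defines a derivation $\sigma(x)$ of the group algebra $K\pi$ \cite{KK2}:
\[\sigma(x)u=\sum_{p\in x\cap u}\e_p(x,u)\,u_{\le p}\,x_p\,u_{\ge p},\qquad |\sigma(x)u|=[x,|u|].\]
Here $u_{\le p}$ and $u_{\ge p}$ are the parts of $u$ before and after $p$. If $u$ runs from $a$ to $b$ and $v$ from $c$ to $d$, the four points being distinct, we put
\[B(u\otimes v)=\sum_{p\in u\cap v}\e_p(u,v)\,u_{\le p}v_{\ge p}\otimes v_{\le p}u_{\ge p}.\]
The first factor runs from $a$ to $d$, and the second from $c$ to $b$. The linear map $B$ on $K\pi\otimes K\pi$ depends only on the order of $a,b,c,d$ on $I$. It is a form of the double bracket of \cite{MT}.

If $e$ is an arc in $W$ from $b$ to $a$, we write $e(u)$ for the loop formed by $u$ and $e$, and we extend this notation linearly. For $x\in E(\Sigma)$ we have
\begin{equation}\label{action}
[x,e(u)]=e(\sigma(x)u).
\end{equation}

\section{On the action of an isomorphism on simple curves}\label{s:simple}

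\begin{proposition}\label{centralizer}
Let $\varphi:\g(S)\to\g(S')$ be an isomorphism. For each curve $\alpha$ of $S$ there is a curve $\beta$ of $S'$ with $\varphi(C_\alpha)=C_\beta$.
\end{proposition}

\begin{proof}
Put $q_n=\varphi(\alpha^n)$ and $T=\varphi T_\alpha\varphi^{-1}$. By Lemma \ref{twist}(a), $\varphi(C_\alpha)$ is both the centralizer of $q_1$ and the fixed space of $T$. Choose a curve $\gamma_0$ that crosses a term of $q_1$, so that $[\gamma_0,q_1]\ne0$. Choose a good $\Sigma_0\subset S'$ that contains $\gamma_0$ and the terms of $q_1$. A curve disjoint from the interior of $\Sigma_0$ commutes with $q_1$. It therefore lies in $\varphi(C_\alpha)$ and commutes with every $q_n$. By \eqref{E}, all the $q_n$ lie in $E(\Sigma_0)$.

\claim{1}{For every good $\Sigma\supset\Sigma_0$ there are an automorphism $\theta$ of $\pi=\pi_1(\Sigma,I)$ and a character $c:\pi\to K^*$ such that $T|u|=c(u)\,|\theta(u)|$ for all $u\in\pi$.}
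Take a nonseparating simple arc $e$ in $W$ with endpoints on $I$. The loops $e(u)$, $u\in\pi$, are essential and pairwise distinct. Define $\rho:\g(S')\to K\pi$ by $\rho(e(u))=u$ and by $\rho=0$ on all other loops.

We check that $\rho[q,\eta]=\sigma(q)\rho(\eta)$ for every loop $q$ in $\Sigma$ and every loop $\eta$. By \eqref{action}, we may assume that $\eta$ is not of the form $e(u)$, and we must show that no term of $[q,\eta]$ is of this form. If $\eta$ is disjoint from $\partial\Sigma$, then all terms lie in $\Sigma$ and there is nothing to prove. Otherwise, each term is obtained by inserting $q$ into an essential arc of $\eta\cap\Sigma$. If $q$ is parallel to the boundary, this only slides an endpoint of the arc. If not, then in the universal cover the axis of $q$ separates the two boundary lines joined by the arc, both before and after the insertion. In either case the arc stays essential. So each term has the same arcs outside $\Sigma$ as $\eta$, up to sliding along $\partial\Sigma$. Among the loops that cross $\partial\Sigma$, the $e(u)$ are exactly those whose only outside arc is $e$. This proves the identity.

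The maps $x\otimes y\mapsto e(\rho(x)\rho(y))$ and $x\mapsto|\rho(x)|$ are thus equivariant for all the $q_n$. By Lemma \ref{functor} they are equivariant for $T$. With $\Theta(u)=\rho T(e(u))$, this gives
\[T(e(uv))=e(\Theta(u)\Theta(v)),\qquad T|u|=|\Theta(u)|.\]
The loop $e(1)$ is disjoint from $\Sigma$, so $T$ fixes it and $\Theta(1)=1$. Taking $v=1$ gives $T(e(u))=e(\Theta(u))$, and hence $\Theta$ is an algebra endomorphism of $K\pi$. The same argument for $T^{-1}$ provides its inverse. The units of the group algebra of a free group are the nonzero multiples of group elements. This proves Claim 1.

\smallskip
Let $\mathcal C$ be the set of essential loops that commute with $q_1$. An essential loop of $\Sigma$ that is periodic under $\theta$ is an eigenvector of a power of $T$, so it belongs to $\mathcal C$ by Lemma \ref{twist}(a). The terms of any $T$-fixed element of $E(\Sigma)$ are permuted by $\theta$, so they are periodic. Hence $\mathcal C$ spans $\varphi(C_\alpha)$.

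The automorphism $\theta$ fixes the loops of $\mathcal C$ that lie in $\Sigma$, and these include the essential boundary curves of $\Sigma$. It also permutes the inessential loops of $\Sigma$, and therefore permutes the remaining boundary curves up to orientation. By the Dehn--Nielsen--Baer theorem \cite[Theorem 8.8]{FM}, $\theta$ is induced by a homeomorphism of $\Sigma$.

\claim{2}{Some curve $\beta$ is disjoint from all the loops of $\mathcal C$.}
Suppose not. Descending chains of essential subsurfaces of $\Sigma_0$ have bounded length, so there is a finite set $\mathcal C_0\subset\mathcal C$ such that every curve in $\Sigma_0$, boundary curves included, crosses a loop of $\mathcal C_0$. We add to $\mathcal C_0$ the essential boundary curves of $\Sigma_0$, which belong to $\mathcal C$. Let $F$ be the subsurface filled by $\mathcal C_0$. No essential boundary curve of $F$ can cross $\partial\Sigma_0$ or lie in $\Sigma_0$, so $F$ contains $\Sigma_0$ up to isotopy.

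Take $\Sigma$ large enough to contain $\mathcal C_0$. A homeomorphism that fixes each loop of $\mathcal C_0$ has a power that fixes every loop in $F$. So $\gamma_0$ is periodic under $\theta$ and belongs to $\mathcal C$. This contradicts the choice of $\gamma_0$ and proves Claim 2.

\smallskip
We have shown that $\varphi(C_\alpha)\subset C_\beta$. The same argument for $\varphi^{-1}$ gives $\varphi^{-1}(C_\beta)\subset C_{\alpha'}$ for some curve $\alpha'$. Then $C_\alpha\subset C_{\alpha'}$, which forces $\alpha'=\alpha$ as unoriented curves. So both inclusions are equalities.
\end{proof}

\begin{corollary}\label{homeo}
There is a homeomorphism $h:S\to S'$, unique up to isotopy, such that $h_*^{-1}\varphi$ preserves every $C_\alpha$.
\end{corollary}

\begin{proof}
The curve $\alpha$ belongs to the centre of the Lie algebra $C_\alpha$. By Lemma \ref{twist}(a), it follows that $\alpha$ and $\alpha'$ are disjoint if and only if this centre is contained in $C_{\alpha'}$. Hence the bijection $\alpha\mapsto\beta$ of Proposition \ref{centralizer} is an isomorphism of curve graphs, and Theorem \ref{known}(I) applies.
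\end{proof}

\begin{proposition}\label{character}
Let $\psi$ be an automorphism of $\g(S)$ that preserves every $C_\alpha$. There are a unique $\nu\in\{0,1\}$ and a unique character $\chi$ such that $\chi_*^{-1}\iota^\nu\psi$ fixes all powers of all nonseparating curves.
\end{proposition}

\begin{proof}
Let $\alpha$ be nonseparating. The centre of $C_\alpha$ is spanned by the $\alpha^n$, and $\psi$ preserves it. So $\psi p_n\psi^{-1}$ acts on $V_{k,l}$ as $\sum f_n(x_i)-\sum f_n(y_j)$, where the $f_n$, $n\neq0$, form a basis of the space of Laurent polynomials without constant term.

Choose $(k,l)$ such that $\psi(V_{1,0})$ has nonzero projection to $V_{k,l}$. The relations $p_1p_{-1}=1$ and $p_n=p_1^n$ hold on $V_{1,0}$, so by torsion-freeness the corresponding relations hold in $R_{k,l}$. The first one shows that $k+l=1$ and that $f_1$ is a monomial. The others give $\pm f_n=(\pm f_1)^n$. Since the $f_n$ form a basis, the exponent of $f_1$ is $\pm1$. Thus
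\[\psi(\alpha^n)=s\,c^n\alpha^{mn},\qquad s,m\in\{\pm1\},\quad c\in K^*,\]
where $s$, $m$ and $c$ depend on $\alpha$.

Let $\beta$ cross $\alpha$ once, positively. Then $[\alpha,\beta]$ is the nonseparating curve $\alpha\beta$. Applying $\psi$ and comparing homology classes gives $m(\alpha)=m(\beta)$. Any two nonseparating curves are joined by a chain of such pairs, so $m$ is constant. After composing with $\iota$ if necessary, we have $m=1$. Applying $\psi$ to $p_2\beta=p_1^2\beta$ then gives $s=1$.

We now have $\psi p_n=c(\alpha)^np_n\psi$. Apply Lemma \ref{functor}, with the variables of the target multiplied by $c(\alpha)$. For every nonseparating curve $\beta$ we obtain
\begin{equation}\label{linear}
c(T_\alpha\beta)=c(\alpha)^{\alpha\cdot\beta}c(\beta).
\end{equation}

Such twist-linear functions were studied by Humphries and Johnson \cite{HJ}, and we give the short argument that we need. Let $\Sigma$ be good, of genus $g$ with $n$ boundary curves. Let $G$ be the abelian group generated by the oriented nonseparating curves of $\Sigma$, with the relations $T_\alpha\beta=\beta+(\alpha\cdot\beta)\alpha$. The mapping class group is transitive on these curves, so $G$ has $2g+n$ generators by Theorem \ref{known}(II). The classes $\hat\beta$ satisfy the same relations. They generate $H_1(UT\Sigma)\cong\Z^{2g+n}$, because nonseparating curves generate $H_1(\Sigma)$ and the fibre class is obtained from a pair of pants bounded by three of them. Therefore $G\cong H_1(UT\Sigma)$.

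By \eqref{linear}, there is a unique character $\chi$ of $H_1(UT\Sigma)$ with $c(\beta)=\chi(\hat\beta)$. As $\Sigma$ grows these characters are compatible, and they define the required character of $H_1(UT S)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:proof}

To treat automorphisms and derivations together, we let $R$ be either $K$ or $K[t]/(t^2)$, and we extend scalars to $R$ without changing the notation.

\begin{definition}
An $R$-linear automorphism $\varphi$ of $R\otimes\g(S)$ is \emph{normalized} if it preserves every $C_\alpha$ and fixes all powers of all nonseparating curves.
\end{definition}

Fix a normalized $\varphi$. For nonseparating $\alpha$, it commutes with the $p_n$. It therefore preserves $V_{1,0}(\alpha)$ by Lemma \ref{twist}(b), and it commutes with $T_\alpha$ by Lemma \ref{functor}. By Theorem \ref{known}(II), it commutes with all compactly supported homeomorphisms. By \eqref{E}, it preserves every $E(\Sigma)$.

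Let $\Sigma$, $W$ and $I$ be as in \S\ref{s:def}. When there are no arcs we also allow $\Sigma=\emptyset$ and $W=S$. A \emph{diagram} is a finite family of oriented closed curves and arcs immersed in $W$, with only transverse double points, whose arcs have distinct endpoints on $I$. Its \emph{edges} are the pieces into which the double points cut it. It is \emph{free} if its complement in $W$ is connected. A subfamily of a free diagram is free, and so is its oriented smoothing at a double point.

We shall often \emph{insert a crossing} between two points on the edges of a free diagram. To do this, join the left side of one point to the right side of the other by an arc that does not separate the complement. Such an arc exists because $W$ has infinite genus. Push the two strands together along the arc and make them cross. The result is a free diagram with one new double point $r$, whose smoothing at $r$ is isotopic to the original diagram. Exchanging left and right changes the sign of $r$.

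A \emph{circuit} of a diagram is a closed path that runs exactly once along each edge, in the positive direction. At each double point it either \emph{goes straight} or \emph{turns}. From the end of an arc it passes to the beginning of an arc along an arbitrary element of $\pi$.

\begin{lemma}\label{circuits}
Distinct circuits of a free diagram are distinct essential loops, and $\varphi$ preserves their span.
\end{lemma}

\begin{proof}
Let $N$ be a regular neighbourhood of the union of $\Sigma$ and the diagram. We may assume that there is a circuit, so that $N$ is connected. No component of $S\setminus N$ is a disc or a compact annulus. Hence loops of $N$ that are homotopic in $S$ are homotopic in $N$. Circuits are cyclically reduced paths, so distinct circuits are distinct loops.

For each edge $f$, close up the arc of $N$ dual to $f$ by an essential arc of $W\setminus N$. This gives a nonseparating curve $\alpha_f$ in minimal position with $\partial N$. The crossings of a loop of $N$ with $\alpha_f$ in minimal position correspond to the passages of its reduced form along $f$. With suitable orientations, the circuits are thus exactly the loops of $N$ that lie in $V_{1,0}(\alpha_f)$ for all $f$. In particular they are essential.

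Let $\eta$ be a term of the image of a circuit. Then $\eta$ lies in every $V_{1,0}(\alpha_f)$, and it is disjoint from every curve that misses the interior of $N$. So $\eta$ is homotopic into $N$ or into a component of $S\setminus N$. It cannot lie in a component that misses the $\alpha_f$. If it lies in $W\setminus N$, it is parallel to $\partial N$. In all cases $\eta$ is homotopic into $N$, so it is a circuit.
\end{proof}

\begin{lemma}\label{closed}
The automorphism $\varphi$ fixes every free closed curve.
\end{lemma}

\begin{proof}
We take $W=S$ and use induction on the number $k$ of double points. For $k=0$ the closed curve is simple and nonseparating. Let $k\ge1$. Suppose that $x\cup y$ is a free diagram with $k+1$ double points, and that the closed curves $x$ and $y$ have fewer than $k$ double points each. Then $\varphi$ fixes $[x,y]$, so
\begin{equation}\label{relation}
\sum_{p\in x\cap y}\e_p(x,y)\,(\varphi-1)(x_py)=0.
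\end{equation}
Each $x_py$ is a free closed curve with $k$ double points.

The \emph{Gauss diagram} of a family of closed curves consists of the parametrizing circles, with one chord for each double point. The chord is directed from the first to the second branch of the positively oriented pair. Since $S$ has infinite genus, every Gauss diagram is realized by a free diagram. By the classification of surfaces, two free closed curves with the same Gauss diagram differ by a compactly supported homeomorphism.

For a free closed curve $\gamma$ with $k$ double points, let $s(\gamma)$ be its smoothing at all the double points.

\claim{1}{We have $(\varphi-1)\gamma=F(\gamma)s(\gamma)$ with $F(\gamma)\in R$, where $F(\gamma)=0$ if $s(\gamma)$ is disconnected. The number $F(\gamma)$ depends only on the Gauss diagram, and it changes sign when one chord is reversed.}
Let $q$ be a double point of $\gamma$, and choose one strand through $q$. Insert a crossing $r$ between the points of this strand just before and just after $q$. We obtain a diagram $x\cup y$ in which $x$ is simple and meets $y$ exactly at $q$ and $r$. We choose the insertion so that $\e_r(x,y)=\e_q(x,y)$. The smoothing at $r$ is $\gamma$. Let $\gamma'$ be the smoothing at $q$. By \eqref{relation},
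\[(\varphi-1)\gamma+(\varphi-1)\gamma'=0.\]
By Lemma \ref{circuits}, the terms of $(\varphi-1)\gamma$ are circuits of $x\cup y$ that turn at $r$, and those of $(\varphi-1)\gamma'$ are circuits that turn at $q$. Hence every term of $(\varphi-1)\gamma$ turns at $q$. Since $q$ is arbitrary, the only possible term is $s(\gamma)$.

The coefficient depends only on the Gauss diagram because $\varphi$ commutes with compactly supported homeomorphisms. Finally, the Gauss diagram of $\gamma'$ is that of $\gamma$ with $q$ replaced by $r$, the end of this chord on $x$ and its end on $y$ being exchanged. As the two signs agree, the chord is reversed. Since $s(\gamma')=s(\gamma)$, we get $F(\gamma')=-F(\gamma)$. This proves Claim 1.

\claim{2}{$F=0$.}
Define $\widetilde F:\mathfrak a\to R$ to be zero on words of length different from $2k$, and
\[\widetilde F(v_1\cdots v_{2k})=\sum_PF(P)\prod_{(i\to j)\in P}\omega(v_i,v_j).\]
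Here $P$ runs over the pairings of the $2k$ positions, each regarded as a Gauss diagram by directing its chords arbitrarily. By Claim 1, this is a well defined function of the cyclic word.

Let $X$ and $Y$ be cyclic words of length at least two and of total length $2k+2$. Expanding the bracket gives
\[\widetilde F(\{X,Y\})=\sum_Q\omega_Q\sum_p\e_pF(Q_p).\]
In this formula $Q$ runs over the pairings of all the letters of $X$ and $Y$, directed arbitrarily, and $\omega_Q$ is the corresponding product of values of $\omega$. The inner sum is over the chords $p$ that join $X$ to $Y$. The sign $\e_p$ is positive if $p$ is directed from $X$ to $Y$, and $Q_p$ is the smoothing at $p$.

Suppose that the inner sum is not empty, and realize $Q$ by a free diagram $x\cup y$. Each word has at most $2k$ letters, one of which lies on a chord joining the two words. So $x$ and $y$ have fewer than $k$ double points each. All the $x_py$ have the same total smoothing, and \eqref{relation} shows that the inner sum is zero. Thus $\widetilde F$ vanishes on brackets, and $\widetilde F=0$ by Theorem \ref{known}(III).

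Given $\gamma$, write $a_i$ at the tail and $b_i$ at the head of its $i$-th chord. The value of $\widetilde F$ on the resulting cyclic word is $F(\gamma)$. This proves Claim 2 and the lemma.
\end{proof}

From now on $\Sigma$ is good.

\begin{lemma}\label{onearc}
There are linear automorphisms $\Phi^+$ and $\Phi^-$ of $R\pi$ with the following properties. Write $\Phi^{ab}=\Phi^+$ if $a<b$, and $\Phi^{ab}=\Phi^-$ if $a>b$.
\begin{enumerate}
\item[(a)] $\varphi(e(u))=e(\Phi^{ab}u)$ for every free arc $e$ from $b$ to $a$.
\item[(b)] $\Phi^{ab}u=u$ if $u$ is represented by a simple arc from $a$ to $b$.
\item[(c)] $\sigma(\varphi x)\,\Phi^\pm=\Phi^\pm\sigma(x)$ for $x\in E(\Sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $e$ is simple. Its circuits are the loops $e(u)$, so Lemma \ref{circuits}, applied to $\varphi$ and $\varphi^{-1}$, defines $\Phi^{ab}$ by (a). Two free simple arcs with the same endpoints differ by a homeomorphism compactly supported in $W$. Hence $\Phi^{ab}$ depends only on the order of $a$ and $b$. Statement (b) holds because $e(u)$ is then a nonseparating curve, and (c) follows from \eqref{action}.

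For a general free arc $e$, insert a crossing between a point near its beginning and a point near its end. This gives a simple arc $e_0$ and a free closed curve $x$ that meet once. So $e(u)=\pm[x,e_0(u)]$, with a sign independent of $u$, and (a) follows from Lemma \ref{closed}.
\end{proof}

\begin{lemma}\label{twoarcs}
For every order of the four points $a,b,c,d$,
\begin{equation}\label{commute}
(\Phi^{ad}\otimes\Phi^{cb})\circ B=B\circ(\Phi^{ab}\otimes\Phi^{cd}).
\end{equation}
\end{lemma}

\begin{proof}
Let $w$ be a free diagram consisting of an arc from $b$ to $c$ and an arc from $d$ to $a$. For $u$ from $a$ to $b$ and $v$ from $c$ to $d$, let $w(u\otimes v)$ be the loop formed by these four arcs. We prove \eqref{commute} on $u\otimes v$ together with
\begin{equation}\label{natural}
\varphi(w(u\otimes v))=w(\Phi^{ab}u\otimes\Phi^{cd}v).
\end{equation}
The proof is by induction on the total number of double points of $u\cup v$, for all orders and all $w$ at once.

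Insert a crossing $r$ between a point of $w$ near $b$ and a point near $a$. The new diagram $w'$ consists of a simple arc $e$ from $b$ to $a$ and an arc $f$ from $d$ to $c$, which meet only at $r$. For all $u,v\in\pi$ we have
\[[e(u),f(v)]=\e_r\,w(u\otimes v)+w'(B(u\otimes v)).\]
Each term of $B(u\otimes v)$ has fewer double points than $u\cup v$, and there are no such terms if $u\cup v$ has no double point. Apply $\varphi$, using Lemma \ref{onearc} on the left and the inductive hypothesis \eqref{natural} for $w'$ on the right. We get
\begin{multline*}
\e_r\,w(\Phi^{ab}u\otimes\Phi^{cd}v)+w'\big(B(\Phi^{ab}u\otimes\Phi^{cd}v)\big)\\
=\e_r\,\varphi(w(u\otimes v))+w'\big((\Phi^{ad}\otimes\Phi^{cb})B(u\otimes v)\big).
\end{multline*}
On each side, the first summand is a combination of circuits of $w'$ that turn at $r$; on the right this uses Lemma \ref{circuits} for $w$. The second summand is a combination of circuits that go straight at $r$. Distinct circuits are linearly independent, so the summands are separately equal. This gives \eqref{natural} and \eqref{commute}.
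\end{proof}

\begin{lemma}\label{leibniz}
There is a linear form $\lambda_\varphi:R\pi\to R$ such that
\begin{equation}\label{swap}
\Phi^-u=\Phi^+u+\lambda_\varphi(u)\,1.
\end{equation}
It satisfies $\lambda_\varphi(1)=0$ and $\lambda_\varphi(\sigma(x)u)=0$ for $x\in E(\Sigma)$. Moreover, if $b<c$ and neither $a$ nor $d$ lies between $b$ and $c$, then
\begin{equation}\label{product}
\Phi^{ad}(uv)=\Phi^{ab}(u)\,\Phi^{cd}(v)+(\Phi^{ad}\otimes\lambda_\varphi)B(u\otimes v).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{onearc}(b), $\Phi^\pm(1)=1$. Take $d<a<b<c$, and let $v$ be the trivial arc running just above $I$. It crosses $u$ once near each end, and $B(u\otimes1)=1\otimes u-u\otimes1$. By \eqref{commute}, the element $X=\Phi^-u-\Phi^+u$ satisfies $1\otimes X=X\otimes1$. So $X\in R\cdot1$, which gives \eqref{swap} and $\lambda_\varphi(1)=0$. Subtracting the two identities of Lemma \ref{onearc}(c) gives $\lambda_\varphi(\sigma(x)u)=0$.

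Now take an order as in the last statement, and let $B'$ be the map obtained after exchanging $b$ and $c$. The exchange creates one positive crossing of $u$ with $v$ near $I$, so
\[B'(u\otimes v)=B(u\otimes v)+uv\otimes1.\]
It changes $\Phi^{cb}$ from $\Phi^-$ to $\Phi^+$ and leaves the other three operators unchanged. The two instances of \eqref{commute} read
\begin{align*}
(\Phi^{ad}\otimes\Phi^-)B(u\otimes v)&=B(\Phi^{ab}u\otimes\Phi^{cd}v),\\
(\Phi^{ad}\otimes\Phi^+)B(u\otimes v)+\Phi^{ad}(uv)\otimes1&=B(\Phi^{ab}u\otimes\Phi^{cd}v)+\Phi^{ab}(u)\Phi^{cd}(v)\otimes1.
\end{align*}
By \eqref{swap}, their difference is \eqref{product}.
\end{proof}

Choose disjoint arcs that miss $I$ and cut $\Sigma$ into a disc. The dual basis $s_1,\dots,s_m$ of $\pi$ is represented by simple arcs, and we orient each of them so that it starts to the left of its end. Thus $\Phi^+s_i=s_i$ and $\Phi^-s_i^{-1}=s_i^{-1}$.

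\begin{proposition}\label{unipotent}
A normalized automorphism of $\g(S)$ is locally unipotent.
\end{proposition}

\begin{proof}
Use word length with respect to the $s_i$. The word length of an element is the least number of crossings of a representative with the cutting arcs. So in each term $u_1\otimes v_1$ of $B(u\otimes v)$, the total length is at most that of $u$ and $v$. If $\lambda_\varphi(v_1)\ne0$, then $v_1\ne1$, and $u_1$ is strictly shorter than this total. By \eqref{swap}, $\Phi^+s_i^{-1}-s_i^{-1}$ is a scalar. Induction with \eqref{product}, for the order $a<b<c<d$, now shows that $\Phi^+u-u$ is a combination of words shorter than $u$. Hence $\Phi^+$ is locally unipotent.

Let $x\in E(\Sigma_0)$ with $\Sigma_0$ good. Choose $\Sigma\supset\Sigma_0$ so large that every essential loop of $\Sigma_0$ crosses a curve of $\Sigma$. By Lemma \ref{onearc}(c) and $\Phi^+s_i=s_i$,
\[\sigma\big((\varphi-1)^nx\big)s_i=(\Phi^+-1)^n\sigma(x)s_i.\]
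For large $n$ this vanishes for all $i$. The element $y=(\varphi-1)^nx$ of $E(\Sigma_0)$ then satisfies $\sigma(y)=0$, so it commutes with all curves of $\Sigma$. By Lemma \ref{twist}(a), $y=0$.
\end{proof}

\begin{proposition}\label{derivation}
Let $D$ be a derivation of $\g(S)$ that preserves every $C_\alpha$ and kills all powers of nonseparating curves. Then $D=D_\lambda$ for a unique trace $\lambda$.
\end{proposition}

\begin{proof}
The automorphism $\varphi=1+tD$ over $K[t]/(t^2)$ is normalized. Write $\Phi^\pm=1+t\Psi^\pm$ and $\lambda_\varphi=t\lambda$. The maps $\Psi^\pm$ and $\lambda$ depend linearly on $D$. Equations \eqref{swap} and \eqref{product} become
\begin{gather}
\Psi^-u=\Psi^+u+\lambda(u)\,1,\label{swap2}\\
\Psi^{ad}(uv)=\Psi^{ab}(u)\,v+u\,\Psi^{cd}(v)+(1\otimes\lambda)B(u\otimes v).\label{product2}
\end{gather}

\claim{1}{The forms $\lambda$ obtained from the members of an exhaustion of $S$ define a trace.}
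Compare \eqref{product2} for the orders $a<d<b<c$ and $d<a<b<c$. Passing from the first to the second changes $\Psi^{ad}$ from $\Psi^+$ to $\Psi^-$. It also creates one positive crossing near $I$, which adds $1\otimes vu$ to $B(u\otimes v)$. Nothing else changes. By \eqref{swap2}, we get $\lambda(uv)=\lambda(vu)$. So $\lambda$ is a function on the loops of $\Sigma$, essential or not. By Lemma \ref{leibniz}, it vanishes on the trivial loop and on brackets.

Choose an exhaustion by good subsurfaces $\Sigma_n$, with complementary components $W_1\supset W_2\supset\cdots$ of infinite genus. Join $I_n$ to $I_{n+1}$ by an embedded band in $\Sigma_{n+1}\cap W_n$. The band identifies $\pi_1(\Sigma_n,I_n)$ with a subgroup of $\pi_1(\Sigma_{n+1},I_{n+1})$. A free simple arc in $W_{n+1}$, prolonged through the band, is a free simple arc in $W_n$ with its endpoints in the same order. Hence the operators $\Psi^\pm$ of $\Sigma_{n+1}$ restrict to those of $\Sigma_n$, and so does $\lambda$. This proves Claim 1.

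\claim{2}{If $\mu$ is a trace, then the form associated with $D_\mu$ is $\mu$.}
The derivation $D_\mu$ satisfies our hypotheses by Lemma \ref{examples}. A trace vanishes on every $V_{1,0}(\alpha)$, since $p_1p_{-1}$ is the identity there. Let $e$ be a free simple arc. At each double point $q$ of $e(u)$, one lobe runs along $e$ and is therefore killed by $\mu$. The other lobe is the subloop $\ell_q$ that $q$ cuts off from the arc $u$. Hence
\[\Psi^{ab}u=\sum_q\e_q\,\mu(\ell_q)\,u_q,\]
where $u_q$ is $u$ with $\ell_q$ removed, and $\e_q$ is the sign of the pair formed by the first and second passages through $q$. Changing the order from $a<b$ to $b<a$ adds one double point. Its sign is $+1$, its subloop is all of $u$, and the remaining arc is trivial. So $\Psi^-u-\Psi^+u=\mu(u)\,1$. This proves Claim 2.

\smallskip
Claim 2 gives uniqueness. For existence, replace $D$ by $D-D_\lambda$, so that the associated form is zero. By \eqref{swap2} and \eqref{product2}, $\Psi^+=\Psi^-$ is then a derivation of $K\pi$. It kills the generators $s_i$, so it is zero. Lemma \ref{onearc}(c) now gives $\sigma(Dx)=0$ for $x\in E(\Sigma_n)$. This holds for all $n$, so for any $x$ the element $Dx$ commutes with every curve of $S$. By Lemma \ref{twist}(a), $Dx=0$.
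\end{proof}

We can now conclude. Let $\varphi:\g(S)\to\g(S')$ be an isomorphism. By Corollary \ref{homeo} and Proposition \ref{character}, there are $h$, $\nu$ and $\chi$ such that
\[\varphi_0=\chi_*^{-1}\,\iota^\nu\,h_*^{-1}\,\varphi\]
is normalized. By Proposition \ref{unipotent}, $\varphi_0$ is locally unipotent. In characteristic zero, its logarithm $D$ is therefore a derivation with $\exp D=\varphi_0$. On each vector, $D$ is given by a polynomial in $\varphi_0-1$ without constant term. So $D$ satisfies the hypotheses of Proposition \ref{derivation}, and $D=D_\lambda$ for a trace $\lambda$.

The maps $\iota$ and $\chi_*$ preserve every $C_\alpha$, and $\exp D_\lambda$ is normalized. So the uniqueness of $h$, of $(\nu,\chi)$ and of $\lambda$ follows from Corollary \ref{homeo}, Proposition \ref{character} and Proposition \ref{derivation}, in this order. This proves Theorem \ref{main}. \qed

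\smallskip
The proof identifies $U$ with the group of normalized automorphisms. This group is normalized by the three other kinds of automorphisms, which gives the semidirect product stated in the introduction.

\begin{proof}[Proof of Corollary \ref{cor}]
Write the bijection as in Theorem \ref{main}. Then $\exp D_\lambda$ sends each loop $\gamma$ to a multiple of a loop. But $\exp(D_\lambda)\gamma-\gamma$ is a combination of loops of smaller self-intersection number, so $\exp D_\lambda$ is the identity. It follows that $\chi(\hat\gamma)=\deg h$ for every essential $\gamma$. Applying this to $\alpha$, $\beta$ and $\alpha\beta$, for two curves that cross once, gives $\deg h=1$. Hence $\chi_*$ is the identity.
\end{proof}

\end{document}
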